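# A short proof of the Moroz–Van Schaftingen theorem on Choquard inequalities in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroz and Van Schaftingen determined when $-\Delta u\ge (I_\alpha*u^p)u^q$ has a positive solution outside a ball, and how fast such a solution can decay. We give a short proof of their complete theorem, for distributional solutions and all real $q$. The spherical mean of a solution satisfies one first-order differential inequality. This inequality treats the critical and subcritical exponents together and gives all four sharp decay rates.

## 1. The theorem

Let $0<\alpha<N$, $p>0$, $q\in\mathbb R$, $\rho>0$ and $\Omega=\{x\in\mathbb R^N:|x|>\rho\}$. Consider
$$-\Delta u\ge (I_\alpha*u^p)\,u^q\quad\text{in }\Omega,\qquad (I_\alpha*g)(x)=A_\alpha\int_\Omega\frac{g(y)\,dy}{|x-y|^{N-\alpha}},\tag{1}$$
where $A_\alpha>0$ is the Riesz constant. As in [1], a *supersolution* is a function $0\le u\in L^1_{\rm loc}(\Omega)$ such that
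$$\int_\Omega u^p|x|^{\alpha-N}\,dx<\infty,\tag{2}$$
the right side of the inequality is locally integrable, and the inequality holds in distributions. Pointwise bounds on $u$ are meant almost everywhere. We write $f\lesssim g$ if $f\le Cg$ with a constant $C>0$, which may depend on $u$ and on the parameters.

For $N\ge3$ put
$$n=N-2,\qquad a=\frac\alpha n,\qquad b=\frac Nn,\qquad t=|x|^n .$$
Thus $0<a<b$ and $b>1$.

**Theorem 1** (Moroz–Van Schaftingen [1, Theorem 1]). *Let $N\ge3$. A nontrivial supersolution of (1) exists if and only if*

- (i) $p>a$;
- (ii) $p+q>a+b$;
- (iii) $q>a$ *if* $a>1$; $\ q\ge1$ *if* $a=1$; $\ q>1-\frac{1-a}{b}\,p$ *if* $a<1$.

*In this range define*
$$\omega(t)=\begin{cases}1&\text{if } q>a,\\ t^{\varepsilon}&\text{if } q=a=1,\\ (\log t)^{1/(1-q)}&\text{if } q=a<1,\\ t^{(a-q)/(1-q)}&\text{if } q<a<1.\end{cases}$$
*Every nontrivial supersolution satisfies $u(x)\gtrsim\omega(t)/t$ for large $|x|$ (in the second case, for some $\varepsilon>0$). These bounds are optimal: there is a smooth positive radial supersolution with $u(x)\lesssim\omega(t)/t$ for large $|x|$ (in the second case, for any prescribed $\varepsilon>0$).*

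In terms of $x$, the four rates $\omega(t)/t$ are, up to constants and with $m=n\varepsilon$,
$$|x|^{2-N},\qquad |x|^{2-N+m},\qquad |x|^{2-N}(\log|x|)^{\frac{N-2}{N-\alpha-2}},\qquad |x|^{-\frac{N-\alpha-2}{1-q}}.$$

### Previous proofs

The proof in [1] uses a nonlocal Agmon–Allegretto–Piepenbrink positivity principle, an integral Phragmén–Lindelöf estimate, and a weak Harnack inequality for distributional supersolutions. Nonexistence is divided into six propositions, three of which need an additional argument at the critical exponent. Three more propositions give the refined lower bounds.

Ghergu, Karageorgis and Singh [2, 3] extend the existence criterion to quasilinear operators, for a more regular class of solutions. They replace the positivity principle by test-function estimates, keep a similar case analysis, and quote Liouville theorems for local inequalities.

Ghergu, Liu, Miyamoto and Moroz [4] treat an integral version on the whole space for $q>0$. They use another positivity principle, and again treat the critical exponents separately. The main theorems of [2–4] do not include the refined pointwise lower bounds of Theorem 1.

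### What is new

The contribution of this paper is the proof. We reduce (1) to the inequality
$$t^{a-1}P\,U^q\ \lesssim\ (tU)'\ \le\ 2U,\qquad P'=t^{b-1}U^p,$$
for the spherical mean $U$ of $u$.

Comparing the two outer terms gives a radial version of the basic estimate [1, Lemma 4.5]. The gain is the derivative between them. It allows one integration to replace both the separate critical arguments and the separate proofs of the lower bounds. No positivity principle, nonlinear test function, Hölder interpolation or earlier Liouville theorem is used. From potential theory we need only the textbook fact that a superharmonic function dominates its Poisson integral.

The ingredients are classical. Spherical averaging and the substitution $t=|x|^{N-2}$ are standard for Emden–Fowler equations. Comparison of a function with its spherical mean was used for local systems by Bidaut-Véron and Grillot [5, 6]. The lower bound on the Riesz kernel in Step 3 and, up to small changes, the examples in Section 4 come from [1].

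Sections 2–4 contain the whole proof of Theorem 1. The appendix gives a short proof of [1, Theorem 3], which includes the theorem displayed in the introduction of that paper. We do not treat the other results of [1] on equations with potentials.

## 2. The inequality for the spherical mean

We may take $\rho=1$, because a dilation only puts a positive constant in front of the right side of (1). That constant does not affect Sections 2 and 3, and Section 4 works for any value of it.

In the variable $t$, the radial volume element is a multiple of $t^{b-1}dt$, and
$$|x|^{\alpha-N}=t^{a-b},\qquad \Delta\Big(\frac{v(t)}t\Big)=n^2\,t^{2-b}\,v''(t).\tag{3}$$

Let $u$ be a nontrivial supersolution. Let $U(t)$ and $F(t)$ be the means of $u$ and of $(I_\alpha*u^p)u^q$ over the sphere $|x|^n=t$. Put
$$v(t)=tU(t),\qquad P(t)=\int_T^t s^{b-1}U(s)^p\,ds,\qquad T=2^{n+1}.$$

**Step 1: concavity.** Testing (1) with radial functions and using (3) gives
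$$-v''\gtrsim t^{b-2}F\ge0\quad\text{in }\mathcal D'(1,\infty).\tag{4}$$
So, after modification on a null set, $v$ is concave. We write $v'$ for its right derivative.

A nonnegative concave function on $(1,\infty)$ that is not identically zero is positive and satisfies $0\le v'(t)\le v(t)/(t-1)$. Hence
$$0\le v'(t)\le 2U(t)\quad\text{and}\quad \frac ts\,U(t)\le U(s)\le 2U(t)\qquad(2\le t\le s).\tag{5}$$
The second pair of inequalities follows from $v(t)\le v(s)\le v(t)+2U(t)(s-t)$. In particular, $1/t\lesssim U(t)\lesssim1$ for $t\ge2$.

**Step 2: $u$ dominates its mean.** Since $-\Delta u\ge0$, we may take $u$ to be lower semicontinuous and superharmonic [7, Chapter 9]. It then dominates its exterior Poisson integral:
$$u(x)\ge\operatorname*{mean}_{|y|=R}\ \frac{R^{N-2}(|x|^2-R^2)}{|x-y|^N}\,u(y)\qquad(|x|>R>1).$$
Indeed, if $g\le u$ is continuous on the sphere, its Poisson integral is harmonic outside the sphere, has boundary values $g$, and vanishes at infinity. It lies below $u$ by the minimum principle, and we let $g\uparrow u$.

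For $R=|x|/2$ the kernel is at least $3^{1-N}$. By (5),
$$u(x)\ge3^{1-N}U(2^{-n}t)\gtrsim U(t)\qquad(t\ge T).\tag{6}$$

**Step 3: closing the inequality.** Let $t\ge T$. Since $|x-y|\le2|x|$ for $|y|\le|x|$, (6) gives
$$(I_\alpha*u^p)(x)\gtrsim|x|^{\alpha-N}\int_{1<|y|<|x|}u^p\,dy\gtrsim t^{a-b}P(t).$$
The spherical mean of $u^q$ is $\gtrsim U^q$, by (6) if $q\ge0$ and by Jensen's inequality if $q<0$. Thus (4) gives $-v''\gtrsim t^{a-2}PU^q$.

Integrate this over $(t,2t]$. On that interval $P\ge P(t)$, and $U$ is within a factor $2$ of $U(t)$. Since $v'(2t)\ge0$, we obtain, together with (5),
$$\boxed{\ t^{a-1}P\,U^q\ \lesssim\ v'\ \le\ 2U\qquad(t\ge T).\ }\tag{7}$$

## 3. Necessity and the lower bounds

We use the following observation three times.

**Lemma.** *Let $y>0$ be locally Lipschitz, with $y'\gtrsim t^{\delta-1}y^\kappa$ for large $t$. If $\kappa>1$, then $\delta<0$.*

*Proof.* For large $t_0$,
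$$\int_{t_0}^\infty t^{\delta-1}dt\lesssim\int_{t_0}^\infty y^{-\kappa}y'\,dt\le \frac{y(t_0)^{1-\kappa}}{\kappa-1}<\infty.\qquad\square$$

For $t\ge2T$ we have $P\gtrsim1$, and also $P\gtrsim t^bU^p$ by (5). Inserting these two bounds in (7) gives
$$t^{a-q-1}v^q=t^{a-1}U^q\lesssim v'\le2U,\tag{8}$$
$$t^{a+b-p-q-1}v^{p+q}=t^{a+b-1}U^{p+q}\lesssim v'\le2U.\tag{9}$$

**Condition (i).** By (6), $u\gtrsim1/t$. So (2) gives $\int^\infty t^{a-p-1}dt<\infty$, that is, $p>a$.

**Condition (ii).** By (9), $U^{p+q-1}\lesssim t^{1-a-b}\to0$. Since $U$ is bounded, this forces $p+q>1$. The Lemma applied to (9) now gives $p+q>a+b$.

**Condition (iii).** There are three possibilities.

- If $q>1$, the Lemma applied to (8) gives $q>a$.
- If $q=1$, then (8) gives $t^{a-1}\lesssim1$, so $a\le1$.
- If $q<1$, put $\kappa=p/(1-q)$, which exceeds $1$ by (ii). By (7), $U^{1-q}\gtrsim t^{a-1}P$. Hence
$$P'=t^{b-1}U^p\gtrsim t^{\,b-\kappa(1-a)-1}P^\kappa .$$
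The Lemma gives $\kappa(1-a)>b$. This means that $a<1$ and $q>1-\frac{1-a}b\,p$.

For $a>1$ only the first possibility can occur, and for $a=1$ only the first two. For $a<1$ each of them implies $q>1-\frac{1-a}b\,p$. This is (iii).

**Lower bounds.** By (6) it suffices to show $v\gtrsim\omega$. If $q>a$, this holds because $v$ is positive and nondecreasing. In the other cases, integrate $v^{-q}v'\gtrsim t^{a-q-1}$, which is (8).

If $q=a=1$, this gives $\log v\ge\varepsilon\log t-C$ for some $\varepsilon>0$. If $q\le a<1$, it gives, for large $t$,
$$v(t)^{1-q}\gtrsim\int_{2T}^ts^{a-q-1}\,ds\gtrsim\omega(t)^{1-q}.$$

## 4. Existence and optimality

If $0\le g\lesssim|x|^{-k}$ on $\Omega$, where $k>\alpha$ and $k\ne N$, then
$$I_\alpha*g\lesssim|x|^{\alpha-\min(k,N)}\quad\text{on }\Omega.\tag{10}$$
For $k<N$, this holds because $\int_{\mathbb R^N}|x-y|^{\alpha-N}|y|^{-k}dy$ is finite, radial and homogeneous of degree $\alpha-k$. For $k>N$, the region $|x-y|\ge|x|/2$ contributes $\lesssim|x|^{\alpha-N}\|g\|_{L^1}$, and its complement contributes $\lesssim|x|^{\alpha-k}$.

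Assume (i)–(iii). It suffices to find a smooth $w>0$, with $w\lesssim\omega$ at infinity, and a number $\beta>a$, $\beta\ne b$, such that
$$(w/t)^p\lesssim t^{-\beta}\quad\text{and}\quad -w''\gtrsim t^{\,a-q-2+\max(b-\beta,0)}\,w^q\qquad(t>1).\tag{11}$$
Indeed, $u=w(t)/t$ then satisfies (2). By (3) and (10),
$$-\Delta u\gtrsim t^{\,a-\min(\beta,b)}u^q\gtrsim(I_\alpha*u^p)u^q\quad\text{in }\Omega.$$
Since $p+q>1$, a small positive multiple of $u$ is the required supersolution.

**Case $q>a$.** By (i) and (ii), we can choose $\beta$ with
$$\max(a,\,a+b-q)<\beta<\min(p,b).$$
Take $w=2-t^{-\delta}$, where $\delta=\beta+q-a-b>0$. Then $1\le w\le2$ and $-w''=\delta(\delta+1)t^{-\delta-2}$, so (11) holds.

**Cases $q<a<1$ and $q=a=1$.** Take $w=t^\varepsilon$ and $\beta=p(1-\varepsilon)$. In the first case let $\varepsilon=\frac{a-q}{1-q}$, so that $\beta>b$ by (iii). In the second case $p>b$ by (ii), so $\beta>b$ for all small $\varepsilon>0$, and only small $\varepsilon$ need be considered. In both cases $0<\varepsilon<1$ and $\varepsilon=a-q+\varepsilon q$. Therefore
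$$-w''=\varepsilon(1-\varepsilon)\,t^{a-q-2}w^q.$$

**Case $q=a<1$.** Take $w=\ell^{\,k}$, where $k=\frac1{1-q}>1$ and $\ell=k+\log t$. Since $p>b$ by (ii), any $\beta\in(b,p)$ gives the first part of (11). The second part follows from
$$-w''=k\Big(1-\frac{k-1}\ell\Big)t^{-2}\ell^{\,k-1}\ge t^{-2}\ell^{\,k-1}=t^{-2}w^q.$$

This completes the proof of Theorem 1. $\blacksquare$

## Appendix. Slowly decaying potentials with $q=1$

Let $N\ge2$, $\lambda>0$ and $\gamma<2$, and write $\sigma=N-\alpha$ and $r=|x|$. With the same notion of supersolution, consider
$$Lu:=-\Delta u+\lambda^2r^{-\gamma}u\ge(I_\alpha*u^p)\,u\quad\text{in }\Omega.\tag{12}$$
For $\tau\ge\gamma$ and $m\in\mathbb R$, with $m<\lambda^2$ if $\tau=\gamma$, define for large $r$
$$\Phi_{m,\tau}(r)=r^{\frac\gamma4-\frac{N-1}2}\exp\Big(-\int^rS(s)\,ds\Big),\qquad S(s)=\sqrt{\lambda^2s^{-\gamma}-ms^{-\tau}}.$$
The lower limit of integration affects only a constant factor.

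**Theorem 2** ([1, Theorem 3]). *A nontrivial supersolution of (12) exists if and only if $\gamma\le\sigma$. Each one satisfies $u\gtrsim\Phi_{m,\sigma}$ at infinity for some $m>0$ (with $m<\lambda^2$ if $\gamma=\sigma$). For every such $m$, there is a positive supersolution with $u\lesssim\Phi_{m,\sigma}$ at infinity.*

The theorem in the introduction of [1] is the case $N=3$, $\alpha=p=2$. When $\gamma=\sigma$, our $\sqrt{\lambda^2-m}$ is written there as $\lambda-m$. For $N=1$ the domain is disconnected, and the proof below applies on each half-line where $u$ is nontrivial.

We use two standard facts.

- *Strong maximum principle* [7, Theorem 9.10]. If $0\le u\in L^1_{\rm loc}(\Omega)$ is nontrivial and $Lu\ge0$, then $u$ has a positive lower bound on each compact subset of $\Omega$.
- *Kato's inequality* [8, Appendix]. If $z,f\in L^1_{\rm loc}$ and $\Delta z\ge f$, then $\Delta z^+\ge f\,\mathbf 1_{\{z>0\}}$.

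The function $\Phi_{m,\tau}$ is the usual Liouville–Green approximation. In [1], following Agmon, it is corrected to an exact solution of a linear equation. That step can be omitted, because the error is absorbed by changing $m$.

*Proof.* **Linearization.** Let $u$ be a nontrivial supersolution. The kernel bound of Step 3 gives $I_\alpha*u^p\ge2mr^{-\sigma}$ for large $r$, with some $0<2m<\lambda^2$. Thus, for large $r$,
$$-\Delta u+Qu\ge0,\qquad Q=\lambda^2r^{-\gamma}-2mr^{-\sigma}.\tag{13}$$

**Nonexistence.** Suppose $\sigma<\gamma$, so that also $\sigma<2$. Let $y(r)>0$ be $r^{(N-1)/2}$ times the spherical mean of $u$. For large $r$, (13) gives
$$-y''\ge-\Big(Q+\frac{(N-1)(N-3)}{4r^2}\Big)y\ge mr^{-\sigma}y.$$
So $y$ is concave there, and $0\le y'\le 2y/r$ for large $r$. Integration over $(r,2r]$ yields $r^{1-\sigma}y\lesssim y'\le2y/r$, which contradicts $\sigma<2$.

**Barriers.** From now on let $\gamma\le\sigma$. For $\gamma\le\tau<2$, differentiation gives
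$$\frac{\Delta\Phi_{m,\tau}}{\Phi_{m,\tau}}=S^2-r^{-\gamma/2}\big(r^{\gamma/2}S\big)'+O(r^{-2}).$$
The middle term is $O(r^{\gamma/2-1-\tau})$, so
$$L\Phi_{m,\tau}=(m+o(1))\,r^{-\tau}\Phi_{m,\tau}.$$
Hence, for each $m$ as in the theorem, there are functions $\Phi^\pm$ comparable to $\Phi_{m,\sigma}$ such that, for large $r$,
$$L\Phi^-\le2mr^{-\sigma}\Phi^-,\qquad L\Phi^+\gtrsim r^{-\sigma}\Phi^+.$$
If $\sigma<2$, take $\Phi^\pm=\Phi_{m,\sigma}$. If $\sigma\ge2$, take $\Phi^\pm=\Phi_{\pm1,\tau}$ with $1+\gamma/2<\tau<2$. These are comparable to $\Phi_{m,\sigma}$ because all three integrands equal $\lambda s^{-\gamma/2}+O(s^{\gamma/2-\tau})$, and the error is integrable. In both cases $\Phi^\pm$ are eventually decreasing and decay faster than every power.

**Lower bound.** Take $m$ from (13) and $R$ large, so that in particular $Q\ge0$ for $r>R$. By the strong maximum principle, there is $c>0$ such that $z=c\,\Phi^--u\le0$ for $R<r<2R$. For $r>R$ we have $\Delta z\ge Qz$, so $z^+$ is subharmonic by Kato's inequality. It vanishes near $r=R$ and tends to $0$ at infinity. Hence $z^+=0$, that is, $u\ge c\,\Phi^-$.

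**Existence and optimality.** Put $u=\Phi^+(\max(r,R))$ with $R$ large. Then $Lu\gtrsim r^{-\sigma}u$ in $\mathcal D'(\Omega)$. Indeed, this holds for $r>R$, and it holds for $\rho<r<R$, where $u$ is constant. At $r=R$ the radial derivative jumps downwards, which adds a nonnegative measure to $Lu$.

By (10), $I_\alpha*u^p\lesssim r^{-\sigma}$. Since $p>0$, a small positive multiple of $u$ satisfies (12). $\blacksquare$
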